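\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cJ{\mathcal{J}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cU{\mathcal{U}}
\def\noi{\noindent}
\newcommand{\PI}[2]{\langle #1 , #2 \rangle}

\begin{document}
\title{On the restricted diagonalization theorem\\ of Chiumiento and Massey}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cJ$ be a proper ideal of operators on a separable Hilbert space with a fixed orthonormal basis. An operator is restricted diagonalizable if some unitary in $I+\cJ$ makes it diagonal in that basis. Chiumiento and Massey found a condition on the spectral projections of a diagonalizable operator that is sufficient for this property, and also necessary if $\cJ$ is arithmetic mean closed. We give a short proof of their theorem in its full generality. Sufficiency follows by replacing finitely many columns of one operator and taking a polar decomposition. Essential codimension, orbits of partial isometries and the finite spectrum case are not needed, and Loreaux's theorem on finite spectrum comes out as a special case. We also show that necessity fails for every proper ideal that is not arithmetic mean closed.
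\end{abstract}

\section{Introduction}

Let $\{e_k\}_{k\geq 1}$ be an orthonormal basis of a complex Hilbert space $\cH$, and let $\cD\subset\cB(\cH)$ consist of the operators that are diagonal in this basis. For a proper two-sided ideal $\cJ$ of $\cB(\cH)$, write $\cU_\cJ(\cH)$ for the group of unitaries $U$ with $U-I\in\cJ$. Following Belti\c{t}\u{a}, Patnaik and Weiss \cite{BPW16}, we say that $A\in\cB(\cH)$ is \textit{$\cU_\cJ(\cH)$-diagonalizable}, or \textit{restricted diagonalizable}, when $UAU^*\in\cD$ for some $U\in\cU_\cJ(\cH)$.

Suppose that $A$ is diagonalizable, and let $P_n$ be the projections onto its eigenspaces. The main theorem of Chiumiento and Massey \cite[Thm.~3.2]{CM} states that $A$ is $\cU_\cJ(\cH)$-diagonalizable provided that
$$
\sum_{n}(I-E_n)P_n\in\cJ \qquad\text{and}\qquad \sum_{n}E_n(I-P_n)\in\cJ
$$
for some projections $E_n\in\cD$, and that the converse is true for arithmetic mean closed ideals. Our purpose is to give a simpler proof of this theorem.

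We first recall the earlier work. Restricted diagonalization for the Hilbert--Schmidt ideal was considered by Hinkkanen \cite{H85}, and the general notion arose in \cite{BPW16} in connection with Cartan subalgebras of operator ideals. Brown, Douglas and Fillmore \cite{BDF73} used an index, the essential codimension, to decide when two projections are conjugate by a unitary that is a compact perturbation of the identity. Kaftal and Loreaux \cite{KL17} extended their criterion to all proper ideals, and Loreaux \cite{L19} derived from it a characterization of the restricted diagonalizable operators with finite spectrum.

The proof of sufficiency in \cite{CM}, the only one known to us, is built on these results. The $E_n$ are first modified so as to be mutually orthogonal, and each difference $P_n-E_n$ is shown to lie in $\cJ$. The polar decomposition of a tail of $\sum_n E_nP_n$ then gives a partial isometry taking $P_n$ to $E_n$ for large $n$. The essential codimension of the two tails is computed through a theorem on orbits of partial isometries, which extends \cite{EC10} and relies on \cite{KL17,ST07}. Finally, two inductive lemmas from \cite{L19} are used to cancel the essential codimensions of the remaining pairs and to conjugate those pairs, and the two pieces are joined.

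Here we work with vectors instead of pairs of projections. The hypothesis implies at once that $T=\sum_n P_nE_n$ belongs to $I+\cJ$ and that all but finitely many of its columns $Te_k$ are eigenvectors of $A$. For large $m$, the closed span of the columns with $k>m$ has codimension $m$ and reduces $A$. We replace the first $m$ columns by a basis of eigenvectors of the orthogonal complement. The resulting operator is invertible, and its unitary part diagonalizes $A$. The projections $E_n$ are never modified, and the only dimension count is that an invertible operator preserves codimension.

Several ingredients are borrowed. The operator $\sum_n E_nP_n$, the observation that $\sum_n E_n-I$ is compact, and the way a polar decomposition is controlled modulo $\cJ$ all appear in \cite{CM}. Such sums are classical in perturbation theory; see Kato \cite{K67}. The passage from similarity to unitary equivalence of normal operators is Putnam's argument \cite{P51}. Completing a tail of eigenvectors to a Riesz basis is a known device in the circle of Bari's theorem \cite[Ch.~VI]{GK}; the closest instance we know is due to Guo \cite{G01}, for quadratically close sequences and operators with compact resolvent. Our contribution is to notice that this completion replaces all of the essential codimension machinery. The proof of necessity in \cite{CM} is already short, and ours is a condensed form of it.

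\medskip

Section \ref{prelim} fixes notation and records the standard facts that we use. In Section \ref{main section} we state the theorem and prove it (Section \ref{proof section}). In Section \ref{consequences}, which the proof does not depend on, we recover Loreaux's theorem and determine the ideals for which the converse holds.

\section{Preliminaries}\label{prelim}

Projections are orthogonal, and inner products are linear in the first variable. We abbreviate the weak and strong operator topologies by WOT and SOT.

\medskip

\noi\textbf{Operator ideals.} An \textit{operator ideal} is a two-sided ideal $\cJ$ of $\cB(\cH)$, not necessarily closed. It is \textit{proper} if it is neither $\{0\}$ nor $\cB(\cH)$. A proper ideal is closed under adjoints, contains the finite rank operators, and consists of compact operators \cite{Cal41}. In particular, $I+\cJ$ is closed under products, adjoints and finite rank perturbations. Recall also that if $Y$ is compact and $Q_m$ are projections tending to $0$ in the SOT, then $\|YQ_m\|\to0$; in particular $\|Ye_k\|\to0$.

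For a compact operator $Y$ with singular values $s_1(Y)\geq s_2(Y)\geq\cdots$, the \textit{Ky Fan norms} are $\|Y\|_{(r)}=s_1(Y)+\dots+s_r(Y)$, $r\geq1$. Each is a norm equivalent to the operator norm, and does not increase when $Y$ is multiplied on either side by a contraction \cite[Ch.~II]{GK}. A proper ideal $\cJ$ is \textit{arithmetic mean closed} if, whenever $Y\in\cJ$ and $Y'$ is a compact operator with $\|Y'\|_{(r)}\leq\|Y\|_{(r)}$ for all $r$, we have $Y'\in\cJ$ (see \cite{DFWW,KW11}). The definition in \cite{CM} allows a constant factor in these inequalities, which can be absorbed into $Y$.

\medskip

\noi\textbf{Spectral projections and pinchings.} A \textit{decomposition of the identity} is a family $\cP=\{P_n\}_{n=1}^N$, with $N\in\N$ or $N=\infty$, of mutually orthogonal projections whose SOT sum is $I$. An operator $A\in\cB(\cH)$ is \textit{diagonalizable} if it has an orthonormal basis of eigenvectors. It is then normal, and the projections onto its distinct eigenspaces, called its \textit{spectral projections}, form a decomposition of the identity. For any normal operator $A$,
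\begin{equation}\label{normal}
Ax=\mu x \quad\Longrightarrow\quad A^*x=\overline{\mu}\,x .
\end{equation}

The \textit{pinching} of $Y\in\cB(\cH)$ by $\cP$ is the block diagonal operator $\cC_\cP(Y)=\sum_n P_nYP_n$, the sum being taken in the SOT. The next fact is classical \cite[Ch.~II, \S5]{GK}. It is needed only for necessity, and we include its usual proof.

\begin{lem}\label{pinching}
Let $\cJ$ be a proper operator ideal and $\cP=\{P_n\}_{n=1}^N$ a decomposition of the identity. If $N$ is finite or $\cJ$ is arithmetic mean closed, then $\cC_\cP(Y)\in\cJ$ for every $Y\in\cJ$.
\end{lem}

\begin{proof}
For finite $N$ this is clear, so let $N=\infty$. The partial sum $C_l=\sum_{n\leq l}P_nYP_n$ is the average of $ZYZ$ over the $2^l$ choices of signs in $Z=\pm P_1\pm\dots\pm P_l$. Hence $\|C_l\|_{(r)}\leq\|Y\|_{(r)}$ for all $r$. Since $Y$ is compact, $\|\cC_\cP(Y)-C_l\|=\sup_{n>l}\|P_nYP_n\|\to0$. Thus $\cC_\cP(Y)$ is compact and $\|\cC_\cP(Y)\|_{(r)}\leq\|Y\|_{(r)}$ for all $r$, so that $\cC_\cP(Y)\in\cJ$.
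\end{proof}

\section{Restricted diagonalization}\label{main section}

For $N=\infty$ the following statement is \cite[Thm.~3.2]{CM}. We allow finite $N$ as well (compare \cite[Thm.~3.1]{CM}), since the same proof applies. The projections $E_n$ are not assumed to be mutually orthogonal, and there is no restriction on the ranks of $E_n$ or $P_n$.

\begin{teo}[Chiumiento--Massey]\label{main}
Let $\cJ$ be a proper operator ideal, and let $\{P_n\}_{n=1}^N$, with $N\in\N$ or $N=\infty$, be the spectral projections of a diagonalizable operator $A\in\cB(\cH)$.
\begin{itemize}
\item[i)] The operator $A$ is $\cU_\cJ(\cH)$-diagonalizable if there are projections $E_n\in\cD$ for which the following sums exist in the WOT and satisfy
\begin{equation}\label{cond}
\sum_{n=1}^N(I-E_n)P_n\in\cJ \qquad\text{and}\qquad \sum_{n=1}^N E_n(I-P_n)\in\cJ .
\end{equation}
\item[ii)] Such projections exist if $A$ is $\cU_\cJ(\cH)$-diagonalizable and either $\cJ$ is arithmetic mean closed or $N$ is finite.
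\end{itemize}
\end{teo}

\subsection{Proof of Theorem \ref{main}}\label{proof section}

Restricted diagonalization asks for a unitary in $I+\cJ$ all of whose columns are eigenvectors of $A$. The following lemma shows that unitarity can be dropped and that finitely many columns can be ignored.

\begin{lem}\label{columns}
Let $\cJ$ be a proper operator ideal and let $A\in\cB(\cH)$ be normal. Suppose that some $T\in I+\cJ$ satisfies $ATe_k\in\C\,Te_k$ for all large $k$. Then $A$ is $\cU_\cJ(\cH)$-diagonalizable.
\end{lem}

\begin{proof}
We first make $T$ invertible. Let $Q_m$ be the projection onto $\overline{\mathrm{span}}\{e_k:k>m\}$. As $T-I$ is compact, we can fix $m$ such that $\|(T-I)Q_m\|<1$ and $ATe_k\in\C\,Te_k$ for all $k>m$. The operator $I+(T-I)Q_m$ is invertible and agrees with $T$ on $Q_m\cH$. Therefore $T$ maps $Q_m\cH$ bijectively onto
$$
\cM=\overline{\mathrm{span}}\{Te_k:k>m\},
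$$
and $\cM$ has codimension $m$. By Eq.~\eqref{normal}, $\cM$ is invariant under both $A$ and $A^*$. So $A$ restricts to a normal operator on the $m$-dimensional space $\cM^\perp$, which therefore has a basis $f_1,\dots,f_m$ of eigenvectors of $A$. Define a finite rank perturbation $X$ of $T$ by
$$
Xe_k=f_k\quad(k\leq m),\qquad\qquad Xe_k=Te_k\quad(k>m).
$$
Then $X\in I+\cJ$. Moreover $X$ is invertible, because it maps $(Q_m\cH)^\perp$ bijectively onto $\cM^\perp$ and $Q_m\cH$ bijectively onto $\cM$.

Now we pass to the unitary $W=X|X|^{-1}$, where $|X|=(X^*X)^{1/2}$. Every $Xe_k$ is an eigenvector of $A$, so $D=X^{-1}AX$ belongs to $\cD$. Applying Eq.~\eqref{normal} to each $Xe_k$ gives $A^*X=XD^*$, that is, $X^*A=DX^*$. Hence
$$
X^*XD=X^*AX=DX^*X .
$$
It follows that $D$ commutes with $|X|$, and so $AW=XD|X|^{-1}=WD$. Finally,
$$
|X|-I=(X^*X-I)(|X|+I)^{-1}\in\cJ,\quad\text{whence}\quad W-I=(X-|X|)\,|X|^{-1}\in\cJ .
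$$
Thus $U=W^*$ belongs to $\cU_\cJ(\cH)$ and $UAU^*=D\in\cD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$i)$ Call the two sums in Eq.~\eqref{cond} $K$ and $L$, respectively. Since $\sum_nP_n=I$, we have $\sum_nE_nP_n=I-K$ and $\sum_nE_n=I-K+L$ in the WOT. Each vector $E_ne_k$ equals $e_k$ or $0$, so
$$
\#\{n: E_ne_k=e_k\}=\sum_n\PI{E_ne_k}{e_k}=1+\PI{(L-K)e_k}{e_k}.
$$
These integers tend to $1$, because $L-K$ is compact. Hence for all large $k$ there is exactly one index $n(k)$ with $E_{n(k)}e_k=e_k$. Put $T=I-K^*\in I+\cJ$. Taking adjoints is WOT-continuous, so $T=\sum_nP_nE_n$ in the WOT, and therefore
\begin{equation}\label{Tcolumns}
Te_k=P_{n(k)}e_k\qquad\text{for all large }k .
\end{equation}
This vector lies in an eigenspace of $A$, and Lemma \ref{columns} applies.

\medskip

\noi $ii)$ Take $U\in\cU_\cJ(\cH)$ with $UAU^*\in\cD$, and put $E_n=UP_nU^*$. These are the projections onto the eigenspaces of a diagonal operator, so they belong to $\cD$. With $\cP=\{P_n\}_{n=1}^N$ we have, in the SOT,
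$$
\sum_nE_nP_n=U\sum_nP_nU^*P_n=U+U\,\cC_\cP(U^*-I).
$$
Since $\sum_nP_n=\sum_nE_n=I$, both series in Eq.~\eqref{cond} converge to $(I-U)-U\,\cC_\cP(U^*-I)$. This operator belongs to $\cJ$ by Lemma \ref{pinching}.
\end{proof}

\subsection{Remarks and consequences}\label{consequences}

\begin{rem}
$i)$ The proof of sufficiency uses only the compactness of the second sum in Eq.~\eqref{cond}, not its membership in $\cJ$.

\medskip

\noi $ii)$ As in \cite{CM}, the diagonalizing unitary can be chosen so that $UP_nU^*=E_n$ for all but finitely many $n$. Indeed, take $m$ in Lemma \ref{columns} so large that $n(k)$ is defined for $k>m$. For these $k$, Eq.~\eqref{Tcolumns} shows that the $k$-th entry of $D$ is the eigenvalue associated with $P_{n(k)}$, so $UP_nU^*e_k=E_ne_k$ for every $n$. On $e_1,\dots,e_m$ both projections vanish for all but finitely many $n$.

\medskip

\noi $iii)$ The first $m$ entries of $D$ are the eigenvalues of $A|_{\cM^\perp}$, counted with multiplicity. In \cite{CM,L19}, essential codimension serves to decide how finitely many basis vectors must be redistributed among the eigenvalues. Here the finite-dimensional spectral theorem makes that decision.
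\end{rem}

Lemma \ref{columns} gives a criterion that is valid for every proper ideal. It contains Loreaux's theorem \cite[Thm.~3.4]{L19}, which is the last assertion below.

\begin{cor}
Let $\cJ$ be a proper operator ideal. A normal operator $A$ is $\cU_\cJ(\cH)$-diagonalizable if and only if $AT=TD$ for some $T\in I+\cJ$ and $D\in\cD$. When $A$ has finite spectrum, with spectral projections $P_1,\dots,P_N$, this happens if and only if there are projections $E_n\in\cD$ with $P_n-E_n\in\cJ$ for each $n$.
\end{cor}

\begin{proof}
If $U\in\cU_\cJ(\cH)$ and $D=UAU^*\in\cD$, take $T=U^*$ and $E_n=UP_nU^*$. Conversely, $AT=TD$ gives $ATe_k\in\C\,Te_k$ for all $k$, so Lemma \ref{columns} applies. In the finite spectrum case, $P_n-E_n\in\cJ$ implies that $(I-E_n)P_n=(P_n-E_n)P_n$ and $E_n(I-P_n)=E_n(E_n-P_n)$ belong to $\cJ$, so Eq.~\eqref{cond} holds.
\end{proof}

It is shown in \cite[Example~3.12]{CM} that Eq.~\eqref{cond} is not necessary for restricted diagonalization when $\cJ$ is the ideal of finite rank operators. Using Eq.~\eqref{Tcolumns}, we extend that example to every ideal left out of Theorem \ref{main}~$ii)$. Let $\Delta(Y)\in\cD$ be the diagonal part of $Y$, given by $\Delta(Y)e_k=\PI{Ye_k}{e_k}e_k$. We use a theorem of Kaftal and Weiss \cite[Thm.~4.5]{KW11}: a proper ideal $\cJ$ is arithmetic mean closed if and only if $\Delta(\cJ)\subseteq\cJ$.

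\begin{pro}
Let $\cJ$ be a proper operator ideal that is not arithmetic mean closed. Then there is a $\cU_\cJ(\cH)$-diagonalizable operator for which no family of projections in $\cD$ satisfies Eq.~\eqref{cond}.
\end{pro}

\begin{proof}
Choose $Y\in\cJ$ with $\Delta(Y)\notin\cJ$. Passing to its real or imaginary part and rescaling, we may assume that $Y$ is a self-adjoint contraction. Put $C=(I-Y^2)^{1/2}$ and $U=C+iY$. Then $U$ is unitary, and $U\in I+\cJ$ because $C-I=-Y^2(C+I)^{-1}$. The imaginary part of $\Delta(U)$ is $\Delta(Y)$, so $\Delta(U)\notin I+\cJ$.

Let $P_n$ be the projection onto $\C\,U^*e_n$ and let $A=\sum_{n\geq1}n^{-1}P_n$, so that $UAU^*\in\cD$. Suppose that Eq.~\eqref{cond} holds for some projections in $\cD$, and let $T\in I+\cJ$ be as in Eq.~\eqref{Tcolumns}. For large $k$ we have
$$
UTe_k=UP_{n(k)}e_k=\PI{Ue_k}{e_{n(k)}}\,e_{n(k)} .
$$
As $UT-I$ is compact, $\PI{UTe_k}{e_k}\to1$, which forces $n(k)=k$ for large $k$. For such $k$ the last display reads $UTe_k=\Delta(U)e_k$. Hence $\Delta(U)$ is a finite rank perturbation of $UT\in I+\cJ$, a contradiction.
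\end{proof}

\begin{thebibliography}{99}

\bibitem{BPW16} D. Belti\c{t}\u{a}, S. Patnaik, G. Weiss, \textit{Cartan subalgebras of operator ideals}, Indiana Univ. Math. J. 65 (2016), 1--37.

\bibitem{BDF73} L. G. Brown, R. G. Douglas, P. A. Fillmore, \textit{Unitary equivalence modulo the compact operators and extensions of $C^*$-algebras}, Lecture Notes in Math. 345, Springer, 1973, 58--128.

\bibitem{Cal41} J. W. Calkin, \textit{Two-sided ideals and congruences in the ring of bounded operators in Hilbert space}, Ann. of Math. 42 (1941), 839--873.

\bibitem{EC10} E. Chiumiento, \textit{Geometry of $\mathfrak{I}$-Stiefel manifolds}, Proc. Amer. Math. Soc. 138 (2010), 341--353.

\bibitem{CM} E. Chiumiento, P. Massey, \textit{On restricted diagonalization}, J. Funct. Anal. 282 (2022); arXiv:2106.06612. Statement numbers refer to the arXiv version.

\bibitem{DFWW} K. Dykema, T. Figiel, G. Weiss, M. Wodzicki, \textit{Commutator structure of operator ideals}, Adv. Math. 185 (2004), 1--79.

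\bibitem{GK} I. C. Gohberg, M. G. Krein, \textit{Introduction to the theory of linear nonselfadjoint operators}, Transl. Math. Monogr. 18, Amer. Math. Soc., 1969.

\bibitem{G01} B.-Z. Guo, \textit{Riesz basis approach to the stabilization of a flexible beam with a tip mass}, SIAM J. Control Optim. 39 (2001), 1736--1747.

\bibitem{H85} A. Hinkkanen, \textit{On the diagonalization of a certain class of operators}, Michigan Math. J. 32 (1985), 349--359.

\bibitem{KL17} V. Kaftal, J. Loreaux, \textit{Kadison's Pythagorean theorem and essential codimension}, Integral Equations Operator Theory 87 (2017), 565--580.

\bibitem{KW11} V. Kaftal, G. Weiss, \textit{Majorization and arithmetic mean ideals}, Indiana Univ. Math. J. 60 (2011); arXiv:1201.4826.

\bibitem{K67} T. Kato, \textit{Similarity for sequences of projections}, Bull. Amer. Math. Soc. 73 (1967), 904--905.

\bibitem{L19} J. Loreaux, \textit{Restricted diagonalization of finite spectrum normal operators and a theorem of Arveson}, J. Operator Theory 81 (2019); arXiv:1712.06554.

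\bibitem{P51} C. R. Putnam, \textit{On normal operators in Hilbert space}, Amer. J. Math. 73 (1951), 357--362.

\bibitem{ST07} I. Serban, F. Turcu, \textit{Compact perturbations of isometries}, Proc. Amer. Math. Soc. 135 (2007), 1175--1180.

\end{thebibliography}

\end{document}
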